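\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\qed}{\hfill$\square$\vskip.2cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Logarithmic Growth of Hilbert Transforms and Maximal Functions Along Monomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $\gamma(t)=(t^{n_1},\dots,t^{n_d})$ has distinct positive integer exponents and that $1<p<\infty$. Then on $L^p(\RR^d)$ the Hilbert transform along $\gamma$ has norm at most $C_p\log 2d$, and the maximal function along $\gamma$ has norm at most $C_p(\log 2d)^{1/p}$. The constants do not depend on the exponents. For every $p$, both orders of growth are attained by $(t,t^2,\dots,t^d)$. In particular, an oscillatory Hilbert transform whose phase is a polynomial with $d$ terms has norm $O(\log 2d)$, whatever the degree. This answers a question of S.~Guo.
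\end{abstract}

\section{Introduction}

For a polynomial curve $\Gamma:\RR\to\RR^\nu$ and $0<a<b<\infty$, set
$$
H_\Gamma^{a,b}f(x):=\int_{a<|t|<b}f(x-\Gamma(t))\,\frac{dt}{t},
\qquad
M_\Gamma f(x):=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x-\Gamma(t))|\,dt .
$$
The norm of an operator on $L^p$ is written $\|\cdot\|_{p\to p}$.

\begin{hypothesis}\label{hyp:curve}
The curve $\gamma$ is a {\bf monomial curve} in $\RR^d$. That is, with integers $1\le n_1<\dots<n_d$,
$$
\gamma(t)=(t^{n_1},\dots,t^{n_d}).
$$
\end{hypothesis}

\begin{definition}
The {\bf moment curve} is the case $n_j=j$. For Schwartz functions $f$, $H_\gamma f$ is the limit of $H_\gamma^{a,b}f$ as $a\to0$ and $b\to\infty$. Throughout,
$$
L:=1+\lfloor\log_2 d\rfloor .
$$
\end{definition}

For a fixed curve, $H_\gamma$ and $M_\gamma$ are bounded on $L^p$ for $1<p<\infty$ (see \cite{sw78}, \cite{dr}). This paper determines how large the norms can be as a function of $d$. Three earlier results address this, all with $p=2$.

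Stein and Wainger \cite{sw70} bounded the multiplier of $H_\gamma$. Parissis \cite{par08} proved the conjecture of Carbery, Wainger and Wright that, over real polynomials and for $d\ge2$,
\begin{equation}\label{eq:parissis}
c\log d\ \le\ \sup_{\deg Q\le d}\Big|P.V.\int_\RR e^{iQ(t)}\,\frac{dt}{t}\Big|\ \le\ C\log d .
\end{equation}
For a general monomial curve this gives $\|H_\gamma\|_{2\to2}\le C\log 2n_d$.

Guo \cite{guo} showed that the degree can be replaced by the number of terms. If the real polynomial $Q$ has $d$ terms, then
\begin{equation}\label{eq:guo}
\Big\|P.V.\int f(x-t)\,e^{iQ(t)}\,\frac{dt}{t}\Big\|_{L^2(\RR)}\ \le\ C_d\,\|f\|_{L^2(\RR)}
\end{equation}
with $C_d$ independent of the coefficients and exponents. The constant from his proof grows faster than exponentially. He asked whether $C_d$ can be taken to be a power of $\log d$.

For the maximal function along the moment curve, Parissis \cite{par10} proved $\|M_\gamma\|_{2\to2}\le C\log d$. That paper gives no lower bound and does not treat $p<2$.

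\begin{theorem}\label{thm:main}
For each $1<p<\infty$ there is a constant $C_p$, depending only on $p$, so that under Hypothesis \ref{hyp:curve} and for all $0<a<b<\infty$,
$$
\|H_\gamma^{a,b}\|_{p\to p}\le C_p\,L,
\qquad
\|H_\gamma\|_{p\to p}\le C_p\,L,
\qquad
\|M_\gamma\|_{p\to p}\le C_p\,L^{1/p}.
$$
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ so that for the moment curve and all $1<p<\infty$,
$$
\|H_\gamma\|_{p\to p}\ge c\,L,
\qquad
\|M_\gamma\|_{p\to p}\ge c\,L^{1/p}.
$$
\end{theorem}

\begin{remark}\rm
The lower bound for $H_\gamma$ follows from \eqref{eq:parissis} and is not new. For the moment curve and $p\ge2$, the upper bound for $M_\gamma$ can also be reached by summing more carefully in \cite{par10}. The main work concerns arbitrary exponents, the maximal function for $p<2$, and the Hilbert transform for $p\ne2$. The theorems identify the worst case among monomial curves in $\RR^d$. They do not assert that every such curve has these norms.
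\end{remark}

Theorem \ref{thm:main} passes to all polynomial curves and phases.

\begin{corollary}\label{cor:few}
Suppose that at most $d$ different positive powers of $t$ occur altogether in the polynomials $\Gamma:\RR\to\RR^\nu$ and $Q:\RR\to\RR$. Then for $1<p<\infty$ one has $\|M_\Gamma\|_{p\to p}\le C_pL^{1/p}$, and for all $0<a<b<\infty$,
\begin{equation}\label{eq:modulated}
\Big\|\int_{a<|t|<b}f(x-\Gamma(t))\,e^{iQ(t)}\,\frac{dt}{t}\Big\|_{L^p(\RR^\nu)}
\ \le\ C_p\,L\,\|f\|_{L^p(\RR^\nu)} .
\end{equation}
\end{corollary}

\begin{example}
Take $\Gamma(t)=t$, which adds at most one power to those of $Q$. Then \eqref{eq:guo} holds with $C_d=C\log 2d$, and the same order holds on every $L^p$, $1<p<\infty$. By \eqref{eq:parissis} the order cannot be lowered. Thus the answer to Guo's question is yes, and the best power is one.
\end{example}

The proof starts from the device that Rauch \cite{rauch} uses to bound the paraxial approximation to a planar jump. His Lemma 6.2 estimates $\int\sin(x\eta+\Lambda/\eta^k)\,d\eta/\eta$ uniformly in $x$ and $\Lambda$. The integral is cut at $\eta=\Lambda^{1/k}$, where the second term of the phase has size one. On one side of the cut that term is negligible. On the other side Van der Corput's Lemma applies, regardless of the rest of the phase. Factors of bounded variation are then inserted by an integration by parts. Coefficient dependent cuts of this kind go back to \cite{sw70}.

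Here the cut is made $L$ times, once for each block of indices $2^{\ell-1}\le j<2^\ell$. Parissis grouped the monomials dyadically by degree. Grouping them by index requires a Van der Corput bound that depends only on the number of terms and has an absolute constant. It is proved in Section \ref{sec:corput}.

The coefficients of the phase are the frequency variables, so the cuts are Fourier multipliers. For $p\ne2$ they must be controlled independently of $d$. In Section \ref{sec:decomposition} they are realized as conditional expectations on a larger measure space. This refines the comparison with a semigroup in \cite{bourgain} and \cite{par10}.

The usual route to $p<2$ is the bootstrap of \cite{nsw}, \cite{dr}, which feeds the norm of the maximal function back into the estimates. That norm grows with $d$. Section \ref{sec:convexity} replaces the bootstrap by a convexity argument, in which each block adds a bounded amount to the $p^{\rm th}$ power of the norm. Section \ref{sec:hilbert} treats the Hilbert transform, and Section \ref{sec:proofs} assembles the upper bounds. Theorem \ref{thm:sharp} is proved in Appendix \ref{sec:lower}. The martingale and interpolation theorems that are used are stated in Appendix \ref{sec:tools}.

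Constants $C$ are absolute. The constants in $\lesssim$ and $\approx$ depend only on $p$. The Fourier transform is normalized to be unitary.

\section{Van der Corput bound for phases with $N$ terms}
\label{sec:corput}

For a polynomial $P$ in one variable, $\|P\|$ denotes the sum of the absolute values of its coefficients. It satisfies $\|P_1P_2\|\le\|P_1\|\,\|P_2\|$.

For consecutive exponents, the next lemma is the sublevel estimate of Vinogradov used in \cite{par08}, \cite{par10}. The positivity of Schur polynomials shows that gaps between the exponents cost nothing.

\begin{lemma}\label{lem:sublevel}
Suppose that $N\ge2$ and that $Q\ne0$ is a real polynomial with at most $N$ terms. Then for $\lambda>0$,
$$
\big|\{t\in[1,2]:|Q(t)|\le\lambda\}\big|\ \le\ 6e\,\big(\lambda/\|Q\|\big)^{1/(N-1)} .
$$
\end{lemma}

{\bf Proof.} {\bf I.} Choose integers $0\le\alpha_1<\dots<\alpha_N$ so that $Q$ lies in the span of the $t^{\alpha_j}$. One has
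$$
D(z_1,\dots,z_N):=\det\big(z_i^{\alpha_j}\big)=S(z_1,\dots,z_N)\prod_{i<h}(z_h-z_i),
$$
where $S$ is a Schur polynomial. In particular $S$ is nonzero and has nonnegative coefficients (\cite{macdonald}, Chapter I, (3.1) and (5.12)).

Let $t_1,\dots,t_N$ be distinct points of $[1,2]$, so $D(t_1,\dots,t_N)\ne0$. Cramer's rule gives $Q=\sum_iQ(t_i)\,\Lambda_i$ where, with $t$ in the $i^{\rm th}$ place,
$$
\Lambda_i(t):=\frac{D(t_1,\dots,t,\dots,t_N)}{D(t_1,\dots,t_N)}
=\frac{S(t_1,\dots,t,\dots,t_N)}{S(t_1,\dots,t_N)}\ \prod_{h\ne i}\frac{t-t_h}{t_i-t_h}.
$$
The first factor on the right is a polynomial in $t$ with nonnegative coefficients. It equals one at $t_i\ge1$, so its norm is at most one. Since $\|t-t_h\|\le3$,
\begin{equation}\label{eq:lagrange}
\|Q\|\ \le\ 3^{N-1}\sum_{i=1}^N\frac{|Q(t_i)|}{\prod_{h\ne i}|t_i-t_h|}.
\end{equation}

{\bf II.} Suppose that the sublevel set has measure $\kappa>0$. It is compact, so it contains points $t_1<\dots<t_N$ that divide it into $N-1$ parts of equal measure. Then $|t_i-t_h|\ge\kappa|i-h|/(N-1)$, and \eqref{eq:lagrange} gives
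$$
\|Q\|\le\lambda\Big(\frac{3(N-1)}{\kappa}\Big)^{N-1}\sum_{i=1}^N\frac1{(i-1)!\,(N-i)!}
=\frac{\lambda}{(N-1)!}\Big(\frac{6(N-1)}{\kappa}\Big)^{N-1}
\le\lambda\Big(\frac{6e}{\kappa}\Big)^{N-1}.
$$
Solve for $\kappa$. \qed

\begin{lemma}\label{lem:corput}
Suppose that $N\ge2$ and that $P\ne0$ is a real polynomial with at most $N$ terms and $P(0)=0$. Then for $\psi\in C^1([1,2])$,
$$
\Big|\int_1^2e^{iP(t)}\,\psi(t)\,dt\Big|\ \le\ C\,\|P\|^{-1/N}\Big(|\psi(2)|+\int_1^2|\psi'|\,dt\Big).
$$
\end{lemma}

{\bf Proof.} After an integration by parts, {\it it is enough to bound $\int_1^\tau e^{iP}dt$ by $C\|P\|^{-1/N}$ for $1\le\tau\le2$.}

Set $\lambda:=N\|P\|^{1/N}$. Since $\|P'\|\ge\|P\|$ and $N^{1/(N-1)}\le2$, Lemma \ref{lem:sublevel} shows that the part of $[1,2]$ where $|P'|\le\lambda$ has measure at most $12e\|P\|^{-1/N}$.

By Descartes' rule of signs, each of $P'+\lambda$, $P'-\lambda$, $P''$ either vanishes identically or has at most $N$ positive zeros. So, apart from finitely many points, the rest of $[1,\tau]$ consists of at most $3N+1$ intervals on which $P'$ is monotone and $|P'|\ge\lambda$. By Van der Corput's Lemma (\cite{stein93}, Chapter VIII) each contributes at most $3/\lambda$. Their total is at most $12\|P\|^{-1/N}$. \qed

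\section{Coefficient dependent frequency decomposition}
\label{sec:decomposition}

For $k\in\ZZ$ introduce the averages and their multipliers,
$$
A_k^\pm f(x):=\frac1{\ln2}\int_1^2f\big(x-\gamma(\pm2^kt)\big)\frac{dt}{t},
\qquad
\mu_k^\pm(\xi):=\frac1{\ln2}\int_1^2e^{-i\xi\cdot\gamma(\pm2^kt)}\,\frac{dt}{t}.
$$
The sign is omitted from statements that hold for either choice. For $1\le\ell\le L$ define
$$
B_\ell:=\{j\le d:2^{\ell-1}\le j<2^\ell\},
\qquad
\sigma_{j,k}:=2^{(k+2)n_j},
$$
$$
q_k^\ell(\xi):=\sum_{j\in B_\ell}\sigma_{j,k}^2\,\xi_j^2,
\qquad
q_k:=\sum_{\ell=1}^Lq_k^\ell .
$$
The cut for block $\ell$ is at the value of $k$ where $q_k^\ell(\xi)$ passes one. Since $n_j\ge j$,
\begin{equation}\label{eq:scales}
2^{(k+1)n_j}\le2^{-j}\sigma_{j,k},
\qquad
q_{k+1}^\ell\ge4\,q_k^\ell .
\end{equation}
The first inequality and Cauchy--Schwarz give
\begin{equation}\label{eq:small}
|\mu_k(\xi)-1|\ \le\ \sum_j2^{(k+1)n_j}|\xi_j|\ \le\ q_k(\xi)^{1/2}.
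\end{equation}

\subsection{Construction of the projectors}
\label{sec:projectors}

Let $Y_{j,i}$, $1\le j\le d$, $i\in\ZZ$, be independent centered Gaussian variables with variances $\sigma_{j,i}^2-\sigma_{j,i-1}^2$. Then $X_{j,m}:=\sum_{i\le m}Y_{j,i}$ converges almost surely and has variance $\sigma_{j,m}^2$. Let $\Omega$ be the space of pairs $(x,Y)$, with the product of Lebesgue measure on $\RR^d$ and the law of $Y$. A function of $x$ is regarded as a function on $\Omega$, with the same $L^p$ norms. The $A_k$ act on functions on $\Omega$ through the variable $x$.

\begin{definition}
$\EE_m^\ell$ is the conditional expectation onto the $\sigma$-algebra generated by the functions $x_j+X_{j,i}$ with $j\in B_\ell$, $i\ge m$, together with all $x_j$ and $Y_{j,i}$ with $j\notin B_\ell$.
\end{definition}

For $j\in B_\ell$ replace the coordinate $x_j$ by $x_j+X_{j,m}$. This preserves the measure. In the new coordinates, $\EE_m^\ell$ simply integrates out the $Y_{j,i}$ with $j\in B_\ell$, $i\le m$. That description yields three properties.

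\vskip.1cm
{\bf A.} {\it For fixed $\ell$ the $\sigma$-algebras decrease as $m$ increases. Operators with different $\ell$ act on different factors of $\Omega$, so they commute. Any product of them is a conditional expectation onto a $\sigma$-algebra on which the measure is $\sigma$-finite.}

\vskip.1cm
{\bf B.} {\it Each $\EE_m^\ell$ commutes with translations in $x$, and hence with the $A_k$.}

\vskip.1cm
{\bf C.} {\it Suppose that $f=f(x)$, that $I\subset\{1,\dots,L\}$, and that $m_\ell\in\ZZ$ for $\ell\in I$. Let $X$ have components $X_{j,m_\ell}$ for $j\in B_\ell$, $\ell\in I$, and zero otherwise. Let $G$ be convolution with the law of $X$. Then $\prod_{\ell\in I}\EE^\ell_{m_\ell}f=(Gf)(x+X)$. In particular,}
\begin{equation}\label{eq:plancherel}
\Big\|\prod_{\ell\in I}\EE_{m_\ell}^\ell f\Big\|_2^2
=\int\exp\Big(-\sum_{\ell\in I}q_{m_\ell}^\ell(\xi)\Big)\,|\widehat f(\xi)|^2\,d\xi .
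\end{equation}

For $k\in\ZZ$, $1\le\ell\le L$ and integers $s\ge0$, define
$$
\EE_k:=\prod_{i=1}^L\EE_k^i,
\qquad
\Pi_k^\ell:=\prod_{i>\ell}\EE_k^i,
\qquad
R_k^{\ell,s}:=\Pi_k^\ell\,\EE_{k-s}^\ell,
\qquad
\Delta_k^{\ell,s}:=R_k^{\ell,s+1}-R_k^{\ell,s}.
$$
Here $\Pi_k^L$ is the identity. For fixed $k$, the $\sigma$-algebras of the $R_k^{\ell,s}$ increase in the lexicographic order of $(\ell,s)$. The smallest is that of $R_k^{1,0}=\EE_k$. So the $\Delta_k^{\ell,s}$ are orthogonal projections in $L^2(\Omega)$.

For $f\in L^2(\RR^d)$, \eqref{eq:plancherel} shows that in $L^2(\Omega)$,
\begin{equation}\label{eq:limits}
\lim_{m\to\infty}\EE_mf=0,
\qquad
\lim_{m\to-\infty}\EE_m^\ell f=f,
\qquad
\lim_{s\to\infty}R_k^{\ell,s}f=\Pi_k^\ell f .
\end{equation}
Since $\Pi_k^\ell=R_k^{\ell+1,0}$ for $\ell<L$, one obtains the decomposition at scale $k$,
\begin{equation}\label{eq:decomposition}
f=\EE_kf+\sum_{\ell=1}^L\sum_{s\ge0}\Delta_k^{\ell,s}f .
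\end{equation}
The first term is the low frequency part, for which no block has reached its cut. In the term $(\ell,s)$, block $\ell$ is about $s$ scales past its cut, while the higher blocks have not reached theirs.

\subsection{$L^2$ bound for the high frequency terms}

\begin{proposition}\label{prop:L2}
For $f\in L^2(\RR^d)$ and all $\ell,s$,
$$
\sum_{k\in\ZZ}\big\|\Delta_k^{\ell,s}A_kf\big\|_2^2\ \le\ C\,2^{-s/2}\,\|f\|_2^2 .
$$
\end{proposition}

{\bf Proof.} The $k^{\rm th}$ summand equals $\|R_k^{\ell,s+1}A_kf\|_2^2-\|R_k^{\ell,s}A_kf\|_2^2$. By \eqref{eq:plancherel} this is $\int W_k|\widehat f|^2d\xi$, where
$$
W_k:=|\mu_k|^2\,e^{-q}\,\delta_{k-s},
\qquad
q:=\sum_{i>\ell}q_k^i,
\qquad
\delta_m:=e^{-q_{m-1}^\ell}-e^{-q_m^\ell}.
$$

{\bf I. Proof that $W_k\le C2^{-s}$.} Set $N:=2^\ell$ and $\rho:=\max_{j\in B_\ell}2^{kn_j}|\xi_j|$. One has $W_k\le1$, and $W_k=0$ when $\rho=0$. So assume $s\ge2$ and $\rho>0$.

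Write $\xi\cdot\gamma(\pm2^kt)=P(t)+\widetilde P(t)$, where $P$ collects the terms with $j<N$. Then $\|P\|\ge\rho$. As in \eqref{eq:small}, $\int_1^2|\widetilde P'|\,dt\le q^{1/2}$. Lemma \ref{lem:corput} with phase $-P$ and $\psi=e^{-i\widetilde P}/t$ gives $|\mu_k|\le C(1+q^{1/2})\rho^{-1/N}$. Therefore
$$
|\mu_k|^2\,e^{-q}\ \le\ C\,\rho^{-2/N}.
$$
On $B_\ell$ one has $n_j\ge N/2$, so
$$
q_{k-s}^\ell=\sum_{j\in B_\ell}4^{(2-s)n_j}\big(2^{kn_j}\xi_j\big)^2\ \le\ N\,2^{(2-s)N}\rho^2 .
$$
Hence
$$
\delta_{k-s}\ \le\ \min\{1,q_{k-s}^\ell\}\ \le\ (q_{k-s}^\ell)^{1/N}\ \le\ 8\cdot2^{-s}\rho^{2/N}.
$$
The powers of $\rho$ cancel in the product.

\vskip.1cm
{\bf II. Summation in $k$.} Since also $W_k\le\delta_{k-s}$, one has $W_k\le C2^{-s/2}\delta_{k-s}^{1/2}$. Now $\delta_m\le\min\{q_m^\ell,e^{-q_{m-1}^\ell}\}$ and $q_m^\ell\ge4q_{m-1}^\ell$. Use the first bound for $\delta_m$ when $q_m^\ell\le1$ and the second otherwise. This gives $\sum_m\delta_m^{1/2}\le C$ uniformly in $\xi$. \qed

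\subsection{Maximal bound for the low frequency terms}

\begin{proposition}\label{prop:lowmax}
For $1<p<\infty$ and $0\le f\in L^p(\RR^d)$, the function
$$
f^*:=\sup\big\{\EE_mA_k^\pm f:\ k\le m,\ \hbox{both signs}\big\}
$$
satisfies $\|f^*\|_p\lesssim\|f\|_p$.
\end{proposition}

{\bf Proof.} Let $\phi_v$ be the centered normal density of variance $v$. For $\eta>0$ one has $z^2/(1+\eta)\le(z-y)^2+y^2/\eta$ and $\sqrt{1+\eta}\le e^{\eta/2}$. Therefore
$$
\phi_{\sigma^2}(z-y)\ \le\ e^\eta\,\phi_{(1+\eta)\sigma^2}(z)
\qquad{\rm when}\quad|y|\le\eta\sigma .
$$
Denote by $G_m$ and $\widetilde G_m$ the Gaussian convolutions with variances $\sigma_{j,m}^2$ and $2^{-j}\sigma_{j,m}^2$ in the $j^{\rm th}$ coordinate. For $k\le m$, \eqref{eq:scales} permits the choice $\eta=2^{-j}$, $\sigma=\sigma_{j,m}$ in that coordinate. Since $\sum_j2^{-j}\le1$, it follows that $G_mA_kf\le e\,G_m\widetilde G_mf$. By Property {\bf C},
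$$
f^*\ \le\ e\,\sup_m\EE_m\big(\sup_i\widetilde G_if\big).
$$

Doob's inequality handles the outer supremum. For the inner one use Rota's argument \cite{rota}. Repeat the construction of Section \ref{sec:projectors} with variances $2^{-j-1}\sigma_{j,m}^2$, and call the resulting operators $\widetilde\EE_m$. By Property {\bf C}, $\widetilde G_mf(x)$ is the mean over $Y$ of $\widetilde\EE_mf(x,Y)$. The inequalities of Jensen and Doob give $\|\sup_m\widetilde G_mf\|_p\le p'\|f\|_p$. \qed

\section{Convexity bounds for $1<p\le2$}
\label{sec:convexity}

\begin{definition}
For nonnegative $u,v\in L^1\cap L^\infty(\Omega)$ and $1<p\le2$,
$$
J_p(u,v):=\int_\Omega(u-v)^2\,(u+v)^{p-2}.
$$
The integrand is taken to be zero where $u=v=0$.
\end{definition}

This functional is comparable to the Bregman divergence of $u^p$, which is applied to martingales in \cite{bw}. Part {\bf ii} below is the joint convexity familiar from \cite{lo}.

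\begin{lemma}\label{lem:J}
{\bf i.} If $v$ is a conditional expectation of $u$, then $J_p(u,v)\approx\|u\|_p^p-\|v\|_p^p$.

{\bf ii.} If $T$ is a product of operators $A_k$ and $\EE_m^\ell$, then $J_p(Tu,Tv)\le J_p(u,v)$.
\end{lemma}

{\bf Proof.} {\bf i.} Where $u+v>0$, Taylor's formula reads
$$
u^p-v^p-pv^{p-1}(u-v)=p(p-1)(u-v)^2\int_0^1(1-\tau)\big(\tau u+(1-\tau)v\big)^{p-2}d\tau .
$$
The number $\tau u+(1-\tau)v$ lies between $\min\{\tau,1-\tau\}(u+v)$ and $u+v$. As $p>1$, the right side is comparable to $(u-v)^2(u+v)^{p-2}$. Integrate, using $\int v^{p-1}(u-v)=0$.

\vskip.1cm
{\bf ii.} The operator $T$ averages against a probability kernel and preserves integrals. With $h=u-v$ and $w=u+v$, Cauchy--Schwarz and the concavity of $w^{2-p}$ give
$$
(Th)^2\ \le\ T(h^2w^{p-2})\ T(w^{2-p})\ \le\ T(h^2w^{p-2})\,(Tw)^{2-p}.
$$
Divide by $(Tw)^{2-p}$ where $Tw>0$, and integrate. \qed

\begin{hypothesis}\label{hyp:f}
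Until the end of Section \ref{sec:hilbert}, $f=\one_F$ with $F\subset\RR^d$ a Borel set of finite measure.
\end{hypothesis}

\begin{proposition}\label{prop:excess}
For $1<p\le2$ there is an $\epsilon=\epsilon(p)>0$ so that for all $\ell,s$,
\begin{equation}\label{eq:Jdecay}
\sum_kJ_p\big(R_k^{\ell,s+1}A_kf,\ R_k^{\ell,s}A_kf\big)\ \lesssim\ 2^{-\epsilon s}\,|F| .
\end{equation}
In addition, the functions $h_k:=\max\{A_kf-2\,\EE_kA_kf,\,0\}$ satisfy
\begin{equation}\label{eq:excess}
\sum_k\|h_k\|_p^p\ \lesssim\ L\,|F| .
\end{equation}
\end{proposition}

{\bf Proof.} {\bf I.} Denote the left side of \eqref{eq:Jdecay} by $\Sigma_p$. Property {\bf B} allows one to apply part {\bf ii} of Lemma \ref{lem:J} with $T=\Pi_k^\ell A_k$. This removes the curve. By part {\bf i}, what remains telescopes,
$$
\Sigma_p\ \le\ \sum_mJ_p\big(\EE_{m-1}^\ell f,\EE_m^\ell f\big)
\ \lesssim\ \sum_m\big(\|\EE_{m-1}^\ell f\|_p^p-\|\EE_m^\ell f\|_p^p\big)\ \le\ |F| .
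$$
This holds for every exponent in $(1,2]$. Proposition \ref{prop:L2} says that $\Sigma_2\le C2^{-s/2}|F|$. Let $p_0:=(1+p)/2$ and write $p=(1-\theta)p_0+2\theta$, so $0<\theta\le1$. H\"older's inequality gives $\Sigma_p\le\Sigma_{p_0}^{1-\theta}\,\Sigma_2^\theta$. This proves \eqref{eq:Jdecay} with $\epsilon=\theta/2$.

\vskip.1cm
{\bf II.} Applied to $A_kf$, the sequences in \eqref{eq:limits} are bounded in $L^1$, so they also converge in $L^p$. Therefore
$$
\|A_kf\|_p^p-\|\EE_kA_kf\|_p^p
=\sum_{\ell=1}^L\sum_{s\ge0}\Big(\|R_k^{\ell,s+1}A_kf\|_p^p-\|R_k^{\ell,s}A_kf\|_p^p\Big).
$$
Apply part {\bf i} of Lemma \ref{lem:J} on both sides, sum over $k$, and use \eqref{eq:Jdecay}. The result is
$$
\sum_kJ_p(A_kf,\EE_kA_kf)\ \lesssim\ L\,|F| .
$$
For numbers $u>2v\ge0$ one has $(u-v)^2(u+v)^{p-2}\ge u^p/6$. Thus $\|h_k\|_p^p\le6J_p(A_kf,\EE_kA_kf)$, and \eqref{eq:excess} follows. \qed

\section{Restricted weak type bound for the Hilbert transform}
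\label{sec:hilbert}

Set $T_k:=A_k^+-A_k^-$. In this section $k$ runs over an arbitrary finite interval of integers.

\begin{proposition}\label{prop:hilbert}
Suppose that $1<p<2$, that $U\subset\RR^d$ has finite measure, and that $g$ is real and measurable with $|g|\le\one_U$. Then
$$
\Big|\sum_k\langle T_kf,g\rangle\Big|\ \lesssim\ L\,|F|^{1/p}\,|U|^{1/p'} .
$$
\end{proposition}

{\bf Proof.} Compute the scalar products on $\Omega$. By \eqref{eq:decomposition},
\begin{equation}\label{eq:split}
\sum_k\langle T_kf,g\rangle
=\Big\langle\sum_k\EE_kT_kf,\,g\Big\rangle
+\sum_{s\ge0}\sum_{k,\ell}\big\langle\Delta_k^{\ell,s}T_kf,\ \Delta_k^{\ell,s}g\big\rangle .
\end{equation}

{\bf I. Low frequency term.} By \eqref{eq:limits},
$$
\sum_k\EE_kT_kf=\sum_{s\ge0}S_s,
\qquad
S_s:=\sum_k(\EE_{k+s}-\EE_{k+s+1})T_kf .
$$
The summands of $S_s$ are martingale differences, hence orthogonal. From \eqref{eq:small} and \eqref{eq:scales}, $|\mu_k^+-\mu_k^-|^2\le4q_k\le4^{1-s}q_{k+s}$. So \eqref{eq:plancherel} gives
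\begin{equation}\label{eq:SsL2}
\|S_s\|_2^2\ \le\ 4^{1-s}\int\sum_mq_m\,e^{-q_m}\,|\widehat f|^2\,d\xi\ \le\ C\,4^{-s}|F| .
\end{equation}

For the $L^p$ norm, fix a sign and let $u_k:=\EE_{k+s}A_kf$, $v_k:=\EE_{k+s+1}A_kf$. Both are at most $f^*$. Lemma \ref{lem:J} gives
$$
\sum_kJ_p(u_k,v_k)\ \le\ \sum_mJ_p(\EE_mf,\EE_{m+1}f)\ \lesssim\ |F| .
$$
Now argue as in Stein's proof of the Littlewood--Paley inequality for $p<2$ \cite{stein70}. Pointwise,
$$
\sum_k(u_k-v_k)^2\ \le\ (2f^*)^{2-p}\sum_k(u_k-v_k)^2(u_k+v_k)^{p-2}.
$$
H\"older's inequality and Proposition \ref{prop:lowmax} yield
$$
\int\Big(\sum_k(u_k-v_k)^2\Big)^{p/2}
\le\Big(\int(2f^*)^p\Big)^{1-p/2}\Big(\sum_kJ_p(u_k,v_k)\Big)^{p/2}\lesssim|F| .
$$
Burkholder's inequality, applied for each sign, gives $\|S_s\|_p\lesssim|F|^{1/p}$.

The same bound holds with $(1+p)/2$ in place of $p$. H\"older's inequality between that bound and \eqref{eq:SsL2} gives geometric decay in $s$, so $\sum_s\|S_s\|_p\lesssim|F|^{1/p}$. The first term of \eqref{eq:split} is therefore $\lesssim|F|^{1/p}|U|^{1/p'}$ in absolute value.

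\vskip.1cm
{\bf II. Reduction of the high frequency terms.} Fix $s$ and a sign. Define
$$
g_{k,\ell}:=\Delta_k^{\ell,s}g,
\qquad
w_{k,\ell}:=\big(R_k^{\ell,s+1}+R_k^{\ell,s}\big)A_kf .
$$
Cauchy--Schwarz with the weight $w_{k,\ell}^{p-2}$, followed by \eqref{eq:Jdecay}, gives
\begin{equation}\label{eq:CS}
\sum_{k,\ell}\int\big|\Delta_k^{\ell,s}A_kf\big|\,|g_{k,\ell}|
\ \lesssim\ \big(L\,2^{-\epsilon s}|F|\big)^{1/2}
\Big(\sum_{k,\ell}\int g_{k,\ell}^2\,w_{k,\ell}^{2-p}\Big)^{1/2}.
\end{equation}
{\it The proposition follows once one shows that, uniformly in $s$,}
\begin{equation}\label{eq:claim}
\sum_{k,\ell}\int g_{k,\ell}^2\,w_{k,\ell}^{2-p}\ \lesssim\ L\,|F|^{(2-p)/p}\,|U|^{2/p'} .
\end{equation}
Indeed, the right side of \eqref{eq:CS} is then $\lesssim2^{-\epsilon s/2}L|F|^{1/p}|U|^{1/p'}$, which is summable in $s$.

\vskip.1cm
{\bf III. Bound for the weights.} One has $A_kf\le2\EE_kA_kf+h_k$, and every $R_k^{\ell,s}$ leaves $\EE_kA_kf$ unchanged. Therefore
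$$
w_{k,\ell}\ \le\ 4f^*+2h_k^*,
\qquad
h_k^*:=\max_\ell\,\max\big\{R_k^{\ell,s}h_k,\ R_k^{\ell,s+1}h_k\big\}.
$$
For fixed $k$ these $\sigma$-algebras form a chain. Doob's inequality and \eqref{eq:excess} give
\begin{equation}\label{eq:hstar}
\sum_k\|h_k^*\|_p^p\ \lesssim\ L\,|F| .
\end{equation}

{\bf IV. Two bounds for $\beta_k:=\sum_\ell g_{k,\ell}^2$.} Recall that $g_{k,\ell}=\Pi_k^\ell(\EE_{k-s-1}^\ell-\EE_{k-s}^\ell)g$.

First fix $\ell$. The $\sigma$-algebras of the $\Pi_k^\ell$ are monotone in $k$. The inequalities of Stein and Burkholder give $\|(\sum_kg_{k,\ell}^2)^{1/2}\|_{p'}\lesssim\|g\|_{p'}$. The triangle inequality in $L^{p'/2}$ then yields
\begin{equation}\label{eq:beta1}
\Big\|\sum_k\beta_k\Big\|_{p'/2}\ \lesssim\ L\,|U|^{2/p'} .
\end{equation}

Next fix $k$. Lemma \ref{lem:energy} gives $\int\beta_k^{p'/2}\lesssim\int\beta_k$. Since $\Pi_k^\ell$ is a contraction, orthogonality gives $\sum_k\|g_{k,\ell}\|_2^2\le\|g\|_2^2$ for each $\ell$. Hence
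\begin{equation}\label{eq:beta2}
\sum_k\int\beta_k^{p'/2}\ \lesssim\ L\,|U| .
\end{equation}

{\bf V. Proof of \eqref{eq:claim}.} By {\bf III}, the left side of \eqref{eq:claim} is
$$
\lesssim\ \int(f^*)^{2-p}\sum_k\beta_k\ +\ \sum_k\int(h_k^*)^{2-p}\beta_k .
$$
Apply H\"older's inequality, noting that $(2-p)/p+2/p'=1$. By Proposition \ref{prop:lowmax} and \eqref{eq:beta1}, the first term is $\lesssim|F|^{(2-p)/p}\,L\,|U|^{2/p'}$. By \eqref{eq:hstar} and \eqref{eq:beta2}, the second is
$$
\lesssim\ \big(L|F|\big)^{(2-p)/p}\big(L|U|\big)^{2/p'}\ =\ L\,|F|^{(2-p)/p}\,|U|^{2/p'} .
$$
This proves \eqref{eq:claim}, and with it Proposition \ref{prop:hilbert}. \qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:few}}
\label{sec:proofs}

{\bf Proof of Theorem \ref{thm:main}.}
{\bf I. The maximal function.} Cutting $[-r,r]$ into dyadic pieces shows that $M_\gamma f\le C\sup_{k,\pm}A_k^\pm|f|$. For $f=\one_F$ and either sign, one has on $\Omega$,
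$$
\sup_kA_kf\ \le\ 2f^*+\Big(\sum_kh_k^p\Big)^{1/p}.
$$
For $1<p\le2$, Propositions \ref{prop:lowmax} and \ref{prop:excess} give
$$
\|M_\gamma\one_F\|_p\ \lesssim\ L^{1/p}\,|F|^{1/p}.
$$
Since $M_\gamma\one_F\le1$, the case $p=2$ implies the same estimate for $2<p<\infty$.

Apply Theorem \ref{thm:interpolation} with exponents $p_0<p<p_1$. The powers of $L$ combine to $L^{(1-\theta)/p_0+\theta/p_1}=L^{1/p}$. Monotone convergence extends the bound from simple functions to $L^p$.

\vskip.1cm
{\bf II. The Hilbert transform.} Let $S:=\sum_kT_k$, summed over a finite interval. In Proposition \ref{prop:hilbert} take $U=\{|S\one_F|>\lambda\}$ and $g=\one_U\,{\rm sgn}\,S\one_F$. This gives $\|S\one_F\|_{L^{p,\infty}}\lesssim L|F|^{1/p}$ for all $1<p<2$. Theorem \ref{thm:interpolation} yields $\|S\|_{p\to p}\lesssim L$ in that range.

The adjoint of $S$ is its conjugate by the reflection $x\mapsto-x$. So the bound holds for $2<p<\infty$ by duality, and then for $p=2$ by the Riesz--Thorin theorem.

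For a suitable interval of $k$, $H_\gamma^{a,b}-(\ln2)\,S$ is convolution with a measure of total variation at most $4\ln2$. This proves the bound for $H_\gamma^{a,b}$. Fatou's Lemma gives the bound for $H_\gamma$. \qed

{\bf Proof of Corollary \ref{cor:few}.} This is the standard transference argument (see \cite{stein93}, Chapter XI). Constant terms in $\Gamma$ and $Q$ do not affect the norms. So assume that $\Gamma=V\gamma$ and $Q=\zeta\cdot\gamma$, with $\gamma$ a monomial curve in $\RR^d$, $V:\RR^d\to\RR^\nu$ linear, and $\zeta\in\RR^d$.

Let $R_0:=\max_{|t|\le b}|\gamma(t)|$. For $z\in\RR^\nu$ and $R>0$ define a function on $\RR^d$ by
$$
f_z(x):=e^{-i\zeta\cdot x}\,f(z+Vx)\,\one_{|x|\le R+R_0}.
$$
Denote the operator in \eqref{eq:modulated} by $T$. For $|x|\le R$ one has $|H_\gamma^{a,b}f_z(x)|=|Tf(z+Vx)|$. Integrating the $p^{\rm th}$ power over $|x|\le R$ and $z\in\RR^\nu$ gives
$$
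R^d\,\|Tf\|_p^p\ \le\ \|H_\gamma^{a,b}\|_{p\to p}^p\,(R+R_0)^d\,\|f\|_p^p .
$$
Let $R\to\infty$ to obtain \eqref{eq:modulated}.

In the same way, for $|x|\le R$, $M_\gamma f_z(x)$ dominates the averages with $r\le b$ that occur in $M_\Gamma f(z+Vx)$. Letting $R\to\infty$ and then $b\to\infty$ gives
\begin{equation}\label{eq:transfer}
\|M_\Gamma\|_{p\to p}\ \le\ \|M_\gamma\|_{p\to p},
\end{equation}
and Theorem \ref{thm:main} applies. \qed

\appendix

\section{Growth of the norms for the moment curve}
\label{sec:lower}

{\bf Proof of Theorem \ref{thm:sharp}.}
{\bf I. The maximal function.} Jackson's theorem provides an absolute constant $C_0$ with the following property. A function on $[0,1]$ with Lipschitz constant $K$ is within $C_0K/d$, in the sup norm, of a polynomial of degree at most $d$.

Let $m$ be the largest integer with $C_02^{m+1}\le d$. Since $\|M_\gamma\|_{p\to p}\ge1$, it is enough to treat $d$ so large that $m-1\ge L/2$. The function $\min\{m,\log_2(1/t)\}$ has Lipschitz constant at most $2^{m+1}$ on $[0,1]$. So there is a real polynomial $P$ of degree at most $d$ with
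$$
|P(t)-\log_2(1/t)|\le1\qquad{\rm for}\quad2^{-m}\le t\le1 .
$$
For $0\le x\le m-1$ take $r=2^{-x}$. Then $|x-P(t)|\le2$ for $r/2\le t\le r$, so $M_P\one_{[-2,2]}(x)\ge1/4$. By \eqref{eq:transfer},
$$
\|M_\gamma\|_{p\to p}\ \ge\ \|M_P\|_{p\to p}\ \ge\ \frac14\Big(\frac{m-1}4\Big)^{1/p}\ \ge\ \frac{L^{1/p}}{32}.
$$

{\bf II. The Hilbert transform.} The multiplier of $H_\gamma$ is
$$
P.V.\int e^{-i\xi\cdot\gamma(t)}\,\frac{dt}{t}\ =\ (\ln2)\sum_k\big(\mu_k^+(\xi)-\mu_k^-(\xi)\big).
$$
By \eqref{eq:small} and Lemma \ref{lem:corput}, the series converges locally uniformly on $\xi\ne0$. The multiplier is therefore continuous there, and $\|H_\gamma\|_{2\to2}$ equals the supremum in \eqref{eq:parissis}. For $d=1$ that supremum is $\pi$. Duality and interpolation give $\|H_\gamma\|_{p\to p}\ge\|H_\gamma\|_{2\to2}\ge cL$. \qed

\section{Martingale and interpolation inequalities}
\label{sec:tools}

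Let $E_1,\dots,E_K$ be the conditional expectations onto an increasing sequence of $\sigma$-algebras, with the measure $\sigma$-finite on the smallest. Set $E_0:=0$. For $1<p<\infty$ the following hold with constants independent of $K$ (see \cite{burkholder} and \cite{stein70}, Chapter IV).
\begin{align*}
\big\|\max_i|E_iu|\big\|_p&\le p'\,\|u\|_p&&{\rm(Doob)}\\
\Big\|\Big(\sum_i|(E_i-E_{i-1})u|^2\Big)^{1/2}\Big\|_p&\approx\|E_Ku\|_p&&{\rm(Burkholder)}\\
\Big\|\Big(\sum_i|E_iu_i|^2\Big)^{1/2}\Big\|_p&\lesssim\Big\|\Big(\sum_i|u_i|^2\Big)^{1/2}\Big\|_p&&{\rm(Stein)}
\end{align*}
They are usually stated for probability spaces. To reduce to that case, partition the space into sets of finite measure from the smallest $\sigma$-algebra. Finite decreasing sequences are covered by reversing the order. Doob's inequality extends to infinite monotone sequences by monotone convergence.

The next lemma is a case of the classical energy inequality (see \cite{garsia}).

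\begin{lemma}\label{lem:energy}
Suppose that $K=2L$, that $g\in L^2$ is real with $|g|\le1$, and that $g_\ell:=(E_{2\ell}-E_{2\ell-1})g$. Then for $\kappa\ge1$ the function $\beta:=\sum_{\ell=1}^Lg_\ell^2$ satisfies $\int\beta^\kappa\le C_\kappa\int\beta$, with $C_\kappa$ depending only on $\kappa$.
\end{lemma}

{\bf Proof.} Conditional orthogonality of martingale differences gives $E_{2\ell}\sum_{i>\ell}g_i^2\le E_{2\ell}(g^2)\le1$. Since $|g_\ell|\le2$, it follows that $E_{2\ell}\sum_{i\ge\ell}g_i^2\le5$. For an integer $N\ge\kappa$,
$$
\int\beta^N\ \le\ N!\sum_{\ell_1\le\dots\le\ell_N}\int g_{\ell_1}^2\cdots g_{\ell_N}^2\ \le\ N!\,5^{N-1}\int\beta .
$$
For the last step, condition by $E_{2\ell_{N-1}}$ to sum over $\ell_N$, and repeat. Finally $\beta^\kappa\le\beta+\beta^N$. \qed

The interpolation theorem is that of Marcinkiewicz in the form due to Stein and Weiss (\cite{grafakos}, Theorem 1.4.19).

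\begin{theorem}\label{thm:interpolation}
Suppose that $1<p_0<p_1<\infty$, that $T$ is sublinear, and that
$$
\|T\one_F\|_{L^{p_i,\infty}}\le K_i\,|F|^{1/p_i},\qquad i=0,1,
$$
for all sets $F$ of finite measure. If $1/p=(1-\theta)/p_0+\theta/p_1$ with $0<\theta<1$, then integrable simple functions satisfy
$$
\|Tf\|_p\ \le\ C(p_0,p_1,\theta)\,K_0^{1-\theta}K_1^\theta\,\|f\|_p .
$$
\end{theorem}

\end{document}
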